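# Composition operators with quasiregular symbols: a pointwise criterion and optimal dependence on the distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Guo and Wang characterized the quasiconformal homeomorphisms of the disk that induce bounded composition operators from the Bergman space to $L^2$. They left open the case of quasiregular symbols and the size of the best constants. We characterize boundedness and compactness for all quasiregular symbols on all standard weighted Bergman spaces, with norm estimates of optimal order in the distortion $K$. For homeomorphisms, this replaces a constant exponential in $K$ by $2\sqrt K+4/3$. We also show that the classical Nevanlinna counting function criterion on $A^p_\alpha$ holds for all $K$-quasiregular symbols if and only if $K\le\alpha+2$.

## 1. Introduction

Let $\mathbb D$ be the unit disk, $\mathbb T$ its boundary, and $\delta(z)=1-|z|$. We write $dA$ and $|\cdot|$ for area. Throughout,
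$$0<p<\infty,\qquad \alpha>-1,\qquad s=\alpha+2,\qquad dA_\alpha=\delta^\alpha\,dA .$$
The Bergman space $A^p_\alpha$ consists of the analytic functions in $L^p_\alpha=L^p(dA_\alpha)$.

A continuous map $G\in W^{1,2}_{\rm loc}$ is *$K$-quasiregular* if $|DG|^2\le KJ_G$ a.e., where $|DG|$ is the operator norm. It is *$K$-quasiconformal* if it is also injective. For $\varphi:\mathbb D\to\mathbb D$ put
$$C_\varphi f=f\circ\varphi,\qquad m_\varphi(z)=\frac{\delta(z)}{\delta(\varphi(z))},\qquad M=\sup_{\mathbb D} m_\varphi\ge1 .$$
If $\varphi$ is a quasiconformal map of $\mathbb D$ onto itself, $L\in[1,\infty]$ denotes the Lipschitz constant of $\varphi^{-1}|_{\mathbb T}$ with respect to arc length.

### Previous results

Let $\varphi$ be a $K$-quasiconformal map of $\mathbb D$ onto itself with $\varphi(0)=0$. Fang, Guo and Wang [FGW, Theorem 2] proved that $C_\varphi:A^2_0\to L^2_0$ is bounded if and only if $L<\infty$, and that
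$$c(K)\,M\le\|C_\varphi\|\le\frac{c_1}{1-\Phi_K(1/2)^2}\,M. \tag{1}$$
Here $\Phi_K$ is the Hersch–Pfluger distortion function and $c(K)$ is unspecified. The upper constant grows exponentially, since $1-\Phi_K(1/2)^2=\Phi_{1/K}(\sqrt3/2)^2\le(3/4)^K$; see [AVV]. The link between $M$ and $L$ comes from Astala and Koskela [AK]. The authors of [FGW] propose quasiregular symbols as a problem for further work and note that the sharp constants are unknown.

Adamowicz and González [AG] reproved the Lipschitz criterion and extended it to Hardy spaces, again for homeomorphisms of $\mathbb D$.

For analytic symbols, $C_\varphi$ is always bounded on $A^p_\alpha$. It is compact if and only if $m_\varphi(z)\to0$ as $|z|\to1$ (MacCluer and Shapiro [MS]). An equivalent condition (Shapiro [S]) is $N_s(w)=o(\delta(w)^s)$, where
$$N_s(w)=\sum_{\varphi(z)=w}\delta(z)^s\qquad\text{(counting multiplicity)}.$$

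Recently Koskela, Li and Pandey [KLP] and Das [D] characterized membership of quasiconformal and quasiregular maps, respectively, in $L^p_\alpha$. For $p=2$, [D, Theorem 1.1] and the area formula turn boundedness of $C_\varphi$ into a condition on averages of $N_s$, with unspecified dependence on $K$. I know of no earlier pointwise criterion for general quasiregular symbols, and of no improvement of the constants in (1).

### New results

Let $\tau_a(z)=(a-z)/(1-\bar az)$, $\rho(a,z)=|\tau_a(z)|$ and $\Delta(a,r)=\{z:\rho(a,z)<r\}$. A set is *$\varepsilon$-separated* if distinct points of it have $\rho$-distance at least $\varepsilon$. Define
$$R_s(w)=\sup\Big\{\sum_{z\in E}m_\varphi(z)^s:\ E\subset\varphi^{-1}(w)\text{ is }\tfrac12\text{-separated}\Big\}.$$
This counts a cluster of preimages, or a multiple preimage, only once. For injective $\varphi$ we have $\sup R_s=M^s$.

**Theorem 1.** *Let $\varphi:\mathbb D\to\mathbb D$ be $K$-quasiregular. Then $C_\varphi:A^p_\alpha\to L^p_\alpha$ is bounded if and only if $R_s$ is bounded, and compact if and only if $R_s(w)\to0$ as $|w|\to1$. With $C=C(p,\alpha)$,*
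$$\frac1{CK}\sup_{\mathbb D} R_s\le\|C_\varphi\|^p\le CK\sup_{\mathbb D} R_s. \tag{2}$$
*Both powers of $K$ are optimal. If $p=2$ and $C_\varphi$ is bounded, (2) also holds for the essential norm, with $\limsup_{|w|\to1}$ in place of $\sup$.*

In the setting of [FGW] the constants can be made explicit.

**Theorem 2.** *Let $\varphi$ be a $K$-quasiconformal map of $\mathbb D$ onto itself. The norm of $C_\varphi:A^2_0\to L^2_0$, finite or not, satisfies*
$$\frac{M}{8\sqrt K}\le\|C_\varphi\|\le\Big(2\sqrt K+\frac43\Big)M, \tag{3}$$
$$\frac{L}{\sqrt K}\le\|C_\varphi\|\le\Big(2\sqrt K+\frac43\Big)e^{\pi^2\sqrt K/4}\,L. \tag{4}$$
*For every $K>1$, each of the following occurs for some such $\varphi$ with $\varphi(0)=0$:*

- (a) $\|C_\varphi\|=\sqrt K\,M=L/\sqrt K$;
- (b) $\|C_\varphi\|=M/\sqrt K$;
- (c) $L=1$ *and* $\|C_\varphi\|\ge cK^{-1/2}e^{\pi^2\sqrt K/4}$, *with $c>0$ absolute.*

Thus the lower constant in (4) and the exponent $\pi^2/4$ are exactly sharp, and both constants in (3) are sharp up to absolute factors. We do not determine those factors, nor the best power of $K$ on the right of (4).

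Neither classical criterion can replace $R_s$ in general.

**Theorem 3.** *Consider $C_\varphi:A^p_\alpha\to L^p_\alpha$ for nonconstant $K$-quasiregular $\varphi:\mathbb D\to\mathbb D$.*

- (a) *If $K\le\alpha+2$, then $C_\varphi$ is bounded if and only if $N_s(w)=O(\delta(w)^s)$, and compact if and only if $N_s(w)=o(\delta(w)^s)$, as $|w|\to1$.*
- (b) *For every $K>\alpha+2$ there is $\varphi$ such that $C_\varphi$ is compact but $N_s(w_j)\ge1$ along a sequence with $|w_j|\to1$.*
- (c) *For every $K>1$ there is $\varphi$ such that $m_\varphi(z)\to0$ as $|z|\to1$ but $C_\varphi$ is unbounded.*

In Section 6 we extend the Hardy space theorem of [AG] to symbols of bounded valence. We also replace the bi-Lipschitz hypothesis in the weak type theorem of [FGW] by a necessary and sufficient condition.

## 2. Tools

### Standard facts

The following facts on Bergman spaces can be found in [Z].

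**(B1)** If $z\in\Delta(a,r)$, then $\delta(z)\asymp\delta(a)$ and $|1-\bar wz|\asymp|1-\bar wa|$ for all $w\in\mathbb D$. Also $A_\alpha(\Delta(a,r))\asymp\delta(a)^s$. The constants depend only on $r$ and $\alpha$.

**(B2)** For $f\in A^2_\alpha$ we have $|f(w)|^2\le C\delta(w)^{-s}\|f\|^2$ and $\int|f'|^2\delta^s\,dA\le C\|f\|^2$. The functions
$$k_w(z)=(1-|w|^2)^{s/2}(1-\bar wz)^{-s}$$
have norm $\asymp1$ and tend weakly to $0$ as $|w|\to1$.

**(B3)** For a finite positive measure $\sigma$ on $\mathbb D$, the $p$-th power of the norm of the embedding $A^p_\alpha\to L^p(\sigma)$ is comparable to $\sup_w\sigma(\Delta(w,\frac12))/\delta(w)^s$. The embedding is compact if and only if this ratio tends to $0$ as $|w|\to1$.

Applying (B3) to $\sigma=A_\alpha\circ\varphi^{-1}$ reduces Theorems 1 and 3 to $p=2$, with constants independent of $K$. Until Section 6 we take $p=2$.

We use the basic theory of planar quasiregular maps from [AIM]. Nonconstant quasiregular maps are open and satisfy the area formula. If $f$ is analytic and $\varphi$ is $K$-quasiregular, then $f\circ\varphi$ is $K$-quasiregular.

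For $S$ compact in an open set $U$, let $\operatorname{cap}(U,S)$ be the infimum of $\int|\nabla u|^2dA$ over $u\in C_c^\infty(U)$ with $u\ge1$ on $S$. A nonconstant $K$-quasiregular map $G$ satisfies
$$\operatorname{cap}(G(U),G(S))\le K\operatorname{cap}(U,S) \tag{5}$$
by [MRV, Theorem 7.1]. No multiplicity appears in (5).

### Three lemmas

The first lemma is the known submean inequality, with linear dependence on $K$. Controlling a maximum by the oscillation on circles is a standard planar device; compare [BS].

**Lemma 4.** *If $G$ is $K$-quasiregular in a Euclidean disk $D$ with center $a$, then*
$$|G(a)|^2\le\frac{15K}{|D|}\int_D|G|^2\,dA .$$

*Proof.* By scaling and exhaustion, assume that $D=\mathbb D$ and that $G=U+iV$ is quasiregular near $\overline{\mathbb D}$. Since $2\,dU\wedge dV=d(U\,dV-V\,dU)$, integration by parts gives
$$\int\delta^2J_G\,dA=-\int\delta\,d\delta\wedge(U\,dV-V\,dU)\le\int\delta\,|G|\,|DG|\,dA .$$
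Hence $\|\delta\,DG\|_{L^2}\le K\|G\|_{L^2}$. For $F=|G|^2$ this yields $\int\delta|\nabla F|\,dA\le2K\int F\,dA$.

By the maximum principle, for a.e. $r\in(0,1)$,
$$F(0)\le\max_{|z|=r}F\le\frac1{2\pi r}\int_{|z|=r}F\,|dz|+\frac12\int_{|z|=r}|\nabla F|\,|dz| .$$
Multiply by $\min(r,1-r)$ and integrate in $r$. This gives $\frac14F(0)\le(\frac1{2\pi}+K)\int F\,dA$. Finally, $2+4\pi K\le15K$. ∎

Let $E$ be $\varepsilon$-separated. The Euclidean disks $D(z,\varepsilon\delta(z)/2)\subset\Delta(z,\varepsilon/2)$, $z\in E$, are disjoint. So Lemma 4 gives, for every $K$-quasiregular $G$ on $\mathbb D$,
$$\sum_{z\in E}\delta(z)^s|G(z)|^2\le C(\alpha,\varepsilon)\,K\int|G|^2\,dA_\alpha . \tag{6}$$

Put $O_G(a)=\operatorname{diam}G(\Delta(a,\frac12))$. The next lemma bounds this by the area of the image *without multiplicity*. It plays the role of the Alexander–Taylor–Ullman inequality [ATU] for analytic functions. The lower bound for capacity in its proof is of the type used in [MRV].

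**Lemma 5.** *If $G$ is $K$-quasiregular on $\mathbb D$, then $O_G(a)^2\le4K\,|G(\Delta(a,\frac34))|$.*

*Proof.* Assume $G$ is nonconstant. Let $U=\Delta(a,\frac34)$, $S=\overline{\Delta(a,\frac12)}$ and $d=O_G(a)$. After a rotation, the continuum $G(S)$ projects onto a real interval of length $d$.

Let $u$ be admissible for $(G(U),G(S))$. Then $\int|\partial_yu|\,dy\ge2$ on every vertical line over this interval, so
$$4d^2\le\Big(\int|\nabla u|\,dA\Big)^2\le|G(U)|\int|\nabla u|^2\,dA .$$
Take the infimum over $u$, and use (5) and $\operatorname{cap}(U,S)=2\pi/\log\frac32<16$. ∎

The third lemma is a discrete Hardy inequality. A similar radial chain is used in [D].

**Lemma 6.** *For continuous $G:\mathbb D\to\mathbb C$,*
$$\int|G-G(0)|^2\,dA_\alpha\le C(\alpha)\int O_G^2\,dA_\alpha.$$

*Proof.* Fix $\xi\in\mathbb T$. For $n\ge0$ let $I_n=[1-2^{-n},1-2^{-n-1}]$ and $o_n=\operatorname{diam}G(I_n\xi)$. The $\rho$-diameter of $I_n$ is at most $\frac12$. Thus for $r\in I_n$,
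$$o_n\le O_G(r\xi),\qquad |G(r\xi)-G(0)|\le\sum_{j\le n}o_j .$$
With $q=2^{-(\alpha+1)/2}<1$ we have $\int_{I_n}(1-r)^\alpha r\,dr\asymp q^{2n}$. Young's convolution inequality gives
$$\sum_nq^{2n}\Big(\sum_{j\le n}o_j\Big)^2\le(1-q)^{-2}\sum_nq^{2n}o_n^2 .$$
Integrate over $\xi$. ∎

## 3. Proof of Theorem 1

Constants in this section depend only on $\alpha$. By (6) with $G=1$, the function $\delta^sR_s$ is bounded. In particular $R_s$ is locally bounded.

**Lower bounds.** Apply (6) to $G=k_w\circ\varphi$ and a $\frac12$-separated set $E\subset\varphi^{-1}(w)$. On $E$ we have $|G|^2=(1-|w|^2)^{-s}$. Therefore
$$R_s(w)\le CK\|C_\varphi k_w\|^2 .$$
By (B2), this gives the lower bounds for both the norm and the essential norm.

**Upper bounds.** Define
$$W(w)=A_\alpha\{z:\ w\in\varphi(\Delta(z,\tfrac34))\}.$$
The set of pairs $(z,w)$ occurring here is $\sigma$-compact, so $W$ is measurable. Also $W\le A_\alpha(\mathbb D)$.

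Let $E$ be a maximal $\frac12$-separated subset of $\varphi^{-1}(w)$. By the strong triangle inequality for $\rho$, every $z$ counted in $W(w)$ lies in $\Delta(a,\frac{10}{11})$ for some $a\in E$. So (B1) gives
$$W(w)\le C\sum_{a\in E}\delta(a)^s\le C\delta(w)^sR_s(w). \tag{7}$$

Let $f$ be analytic and $G=f\circ\varphi$. By Lemma 5,
$$O_G(z)^2\le4K\,\big|f\big(\varphi(\Delta(z,\tfrac34))\big)\big|\le4K\int_{\varphi(\Delta(z,3/4))}|f'|^2\,dA .$$
Lemma 6 and Tonelli's theorem now give
$$\|f\circ\varphi\|^2\le C|f(\varphi(0))|^2+CK\int|f'|^2\,W\,dA. \tag{8}$$
Taking $E=\{0\}$ in the definition of $R_s$ shows that $R_s(\varphi(0))\ge\delta(\varphi(0))^{-s}$. By (7) and (B2), the right side of (8) is therefore at most $CK\|f\|^2\sup R_s$. This proves (2).

For the essential norm we argue as in [S]. Let $\Pi_j$ be the orthogonal projection of $A^2_\alpha$ onto the functions vanishing to order at least $j$ at $0$. Since $I-\Pi_j$ has finite rank, $\|C_\varphi\|_e\le\|C_\varphi\Pi_j\|$. As $j\to\infty$, both $\Pi_jf$ and $(\Pi_jf)'$ tend to $0$ uniformly on compact sets, uniformly for $\|f\|\le1$. Apply (8) to $\Pi_jf$, split the integral at $|w|=r$, and let $j\to\infty$. We get
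$$\|C_\varphi\|_e^2\le CK\sup_{|w|>r}R_s(w).$$
Now let $r\to1$.

The compactness criterion follows, because $R_s\to0$ and local boundedness imply that $R_s$ is bounded. Optimality of the powers of $K$ follows from examples (a) and (b) in Section 4.4. ∎

## 4. Proof of Theorem 2

Let $\psi=\varphi^{-1}$. It is $K$-quasiconformal and extends to a homeomorphism of $\overline{\mathbb D}$. In Sections 4.1–4.3 we take $\alpha=0$.

### 4.1. Proof of (3)

Let $w=\varphi(z)$ and apply Lemma 4 to $k_w\circ\varphi$ on $D(z,\delta(z))$. Since $\|k_w\|^2=\pi$,
$$\frac1{4\delta(w)^2}\le|k_w(w)|^2\le\frac{15K}{\delta(z)^2}\|C_\varphi\|^2 .$$
Hence $M^2\le60K\|C_\varphi\|^2$, which gives the lower bound.

For the upper bound let $f$ be a polynomial. Put $G=f\circ\varphi$ and $G_0(r\xi)=G(\min(r,\frac12)\xi)$ for $\xi\in\mathbb T$. Since $M\ge1$, we have $1-|z|^2\le M(1-|\varphi(z)|^2)$. The estimate $|f(w)|\le\pi^{-1/2}\|f\|/(1-|w|^2)$ then gives
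$$\|G_0\|\le\tfrac43M\|f\|.$$

Hardy's inequality states that $\int_{1/2}^1|u|^2dr\le4\int_{1/2}^1(1-r)^2|u'|^2dr$ when $u(\frac12)=0$. Applying it on almost every radius and then changing variables, we obtain
$$\|G-G_0\|^2\le8\int\delta^2|DG|^2dA\le8K\int\delta^2J_G\,dA\le8KM^2\int\delta^2|f'|^2dA .$$
For $f=z^n$ the last integral equals $\frac n{2n+1}\|f\|^2$. By orthogonality it is at most $\frac12\|f\|^2$ for every $f$. Thus $\|G-G_0\|\le2\sqrt KM\|f\|$. Density of polynomials and Fatou's lemma complete the proof of (3).

### 4.2. The lower bound in (4)

Assume $C_\varphi$ is bounded. Let $g$ be a polynomial and $\eta=\eta(\theta)$ a smooth periodic function. Write $\|\cdot\|_{q}$ for the norm in $L^q(\mathbb T,d\theta)$. The function
$$b(r)=\int_0^{2\pi}\psi(re^{i\theta})\,\partial_\theta\big(g(re^{i\theta})\eta(\theta)\big)\,d\theta$$
is continuous on $[0,1]$. For a.e. $r$, integration by parts and $|\partial_\theta\psi|^2\le KJ_\psi$ give
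$$|b(r)|^2\le K\|\eta\|_2^2\int_0^{2\pi}(|g|^2J_\psi)(re^{i\theta})\,d\theta .$$
Integrate against the probability measure $(2n+2)r^{2n+1}dr$. With $f_n=\sqrt{2n+2}\,z^ng$, the right side becomes $K\|\eta\|_2^2\|C_\varphi f_n\|^2$. Since $\|f_n\|\to\|g\|_2$, letting $n\to\infty$ gives
$$|b(1)|\le\sqrt K\,\|C_\varphi\|\,\|g\|_2\|\eta\|_2 .$$

Given a smooth periodic $\chi$ and $\varepsilon>0$, the Fejér–Riesz theorem provides a polynomial $g$ with $|\chi|+\varepsilon\le|g|^2\le|\chi|+2\varepsilon$ on $\mathbb T$. Take $\eta=\chi/g$ and let $\varepsilon\to0$. We get
$$\Big|\int_0^{2\pi}\psi(e^{i\theta})\chi'(\theta)\,d\theta\Big|\le\sqrt K\,\|C_\varphi\|\,\|\chi\|_1 .$$
So the distributional derivative of $\psi(e^{i\theta})$ is bounded by $\sqrt K\|C_\varphi\|$. That is, $L\le\sqrt K\|C_\varphi\|$.

### 4.3. The upper bound in (4)

By (3), it suffices to prove the following lemma and apply it with $\xi$ a boundary point nearest to $w$.

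**Lemma 7.** *For $w\in\mathbb D$ and $\xi\in\mathbb T$,*
$$|\psi(w)-\psi(\xi)|\le e^{\pi^2\sqrt K/4}L\,|w-\xi|.$$

*Proof.* Assume $L<\infty$. Since $L\ge1$, concavity of the sine shows that $\psi|_{\mathbb T}$ is also $L$-Lipschitz for the Euclidean distance. Put
$$u(z)=\log\frac{|\psi(z)-\psi(\xi)|}L,\qquad t_0=\log|w-\xi|,\qquad t_1=u(w)<\log2 .$$
We may assume $\ell=t_1-t_0>0$. Let $\Lambda(t)=\cos\frac{\pi(t-t_0)}{2\ell}$ on $[t_0,t_1]$, extended by $1$ on the left and by $0$ on the right. Let $v=\Lambda\circ u$.

For $t_0<t<t_1$, the arc $\gamma_t=\overline{\mathbb D}\cap\{|z-\xi|=e^t\}$ has length at most $\pi e^t$. On $\mathbb T\cap\overline{D(\xi,e^t)}$ we have $u\le t$. Hence $v\ge\Lambda(t)$ at both endpoints of $\gamma_t$.

The domain $\mathbb D\cap D(\xi,e^t)$ contains $w$. By the maximum principle for $|\psi-\psi(\xi)|$, some point of $\gamma_t$ has $u\ge t_1$, and there $v=0$. So for a.e. $t\in(t_0,t_1)$,
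$$4\Lambda(t)^2\le\Big(\int_{\gamma_t}|\nabla v|\,|dz|\Big)^2\le\pi e^t\int_{\gamma_t}|\nabla v|^2\,|dz| .$$
Integration in $t$ gives $2\ell\le\pi\int_{\mathbb D}|\nabla v|^2dA$.

Now change variables by $\psi$ and use polar coordinates about $\psi(\xi)$. As $\mathbb D$ lies in a half-plane whose boundary passes through that point,
$$\int_{\mathbb D}|\nabla v|^2dA\le\pi K\int_{t_0}^{t_1}\Lambda'(t)^2dt=\frac{\pi^3K}{8\ell}.$$
Therefore $\ell^2\le\pi^4K/16$. ∎

### 4.4. Examples

In (a) and (b) we allow any $\alpha>-1$. We have
$$\|C_\varphi f\|^2=\int|f|^2\omega\,dA_\alpha,\qquad \omega=J_\psi\,(\delta\circ\psi/\delta)^\alpha .$$

**(a)** Let $\psi(re^{i\theta})=re^{i\vartheta(\theta)}$, where $\vartheta$ is piecewise linear, with slope $K$ on an arc of length $2\pi/(K+1)$ and slope $1/K$ elsewhere. This map is $K$-quasiconformal, with $M=1$, $L=K$ and $\omega=\vartheta'\le K$. Testing on $k_w$, with $w$ tending to the midpoint of that arc, shows that $\|C_\varphi\|^2=K=KM^s$.

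**(b)** Let $\psi(w)=w|w|^{K-1}$. With $r=|w|$,
$$Kr^{K-1}\le\frac{1-r^K}{1-r}\le K,\qquad\omega=Kr^{2K-2}\Big(\frac{1-r^K}{1-r}\Big)^\alpha .$$
So $M=K$, $\omega\le K^{\alpha+1}$, and $\omega\to K^{\alpha+1}$ as $r\to1$. Testing on monomials gives $\|C_\varphi\|^2=K^{\alpha+1}=M^s/K$.

**(c)** Let $\mu(x)$ be the modulus of the Grötzsch ring $\mathbb D\setminus[0,x]$. Teichmüller's displacement theorem ([T], [Kr, Theorem 1]; see also [VZ]) gives a $K$-quasiconformal self-map $F$ of $\mathbb D$, equal to the identity on $\mathbb T$, with $F(0)=x\in(0,1)$ and
$$\mu(x)=\log\frac{\sqrt K+1}{\sqrt K-1}\le\frac2{\sqrt K-1}.$$
With $x'=\sqrt{1-x^2}$ we have $\mu(x)\mu(x')=\pi^2/4$ and $\mu(x')<\log(4/x')$ [AVV]. Hence
$$1-x^2\le16\,e^{-\pi^2(\sqrt K-1)/4}.$$

Let $\kappa$ map $\mathbb D$ conformally onto the right half of $\mathbb D$, with $\kappa(0)=\frac12$ and $\kappa'(0)>0$. It extends analytically across $1$, and $\kappa(1)=1$. Put $\varphi=\kappa\circ F\circ\kappa^{-1}$ on the right half and $\varphi(z)=z$ elsewhere.

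Segments are removable, so $\varphi$ is $K$-quasiconformal. Moreover $\varphi(0)=0$, $L=1$, and $M\ge m_\varphi(\frac12)\ge c/(1-x)$. The lower bound in (3) gives (c). ∎

## 5. Proof of Theorem 3

### 5.1. The range $K\le s$

Since $R_s\le N_s/\delta^s$, Theorem 1 shows that the conditions in (a) are sufficient. For necessity it is enough to find an absolute $r_0<1$ such that
$$N_s(w)\le C\delta(w)^s\|C_\varphi k_w\|^2\qquad\text{whenever }\rho(w,\varphi(0))>r_0. \tag{9}$$
Constants may now depend on $K$ and $\alpha$.

By Stoilow factorization, $\varphi=g\circ h$, where $g:\mathbb D\to\mathbb D$ is analytic and $h$ is a $K$-quasiconformal map of $\mathbb D$ onto itself with $h(0)=0$. Let $H=h^{-1}$, extended to $\mathbb C$ by reflection. By [AIM, §3.10], for distinct $x,y,z\in\mathbb C$,
$$\frac{|H(x)-H(z)|}{|H(y)-H(z)|}\le C\max(t^K,t^{1/K}),\qquad t=\frac{|x-z|}{|y-z|}. \tag{10}$$

For a dyadic arc $I\subset\mathbb T$ of generation $n\ge0$ with midpoint $\xi_I$, put
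$$\zeta_I=(1-2^{-n})\xi_I,\qquad Q_I=\{r\xi:\xi\in I,\ 1-2^{-n}\le r<1\},\qquad T_I=Q_I\cap\{\delta>2^{-n-1}\}.$$
The sets $T_I$ cover $\mathbb D$, and $T_I\subset\Delta(\zeta_I,r_0)$ for an absolute $r_0<1$. The points $\zeta_I$ are uniformly separated. By the quasiconformal Schwarz lemma, the points $z_I=H(\zeta_I)$ are $\varepsilon(K)$-separated.

We claim that for $I\ne\mathbb T$ and $\zeta\in Q_I$,
$$\delta(H(\zeta))^s\le C\,\delta(z_I)^s\,\frac{\delta(\zeta)}{\delta(\zeta_I)}. \tag{11}$$
Let $\xi=\zeta/|\zeta|$, so that $\delta(\zeta_I)\le|\zeta_I-\xi|\le C\delta(\zeta_I)$. Choose $\xi'\in\mathbb T$ with $|z_I-H(\xi')|=\delta(z_I)$. Since $|\zeta_I-\xi'|\ge\delta(\zeta_I)$, (10) gives $|z_I-H(\xi)|\le C\delta(z_I)$. A second use of (10) gives
$$\delta(H(\zeta))\le|H(\zeta)-H(\xi)|\le C\Big(\frac{\delta(\zeta)}{\delta(\zeta_I)}\Big)^{1/K}\delta(z_I).$$
As $\delta(\zeta)\le\delta(\zeta_I)$ and $s/K\ge1$, (11) follows.

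Fix $w$ as in (9) and put $b=\tau_w\circ g$, so that $|b(0)|>r_0$. Let $\mathcal F$ be the family of maximal dyadic arcs $I$ with $|b(\zeta_I)|\le r_0$. Then $\mathbb T\notin\mathcal F$. If $b$ has a zero in $T_I$, the Schwarz–Pick lemma gives $|b(\zeta_I)|\le r_0$. So all zeros of $b$ lie in $\bigcup_{I\in\mathcal F}Q_I$.

Let $I\in\mathcal F$ have parent $J$. Counting zeros with multiplicity,
$$r_0<|b(\zeta_J)|\le\prod_{b(\zeta)=0}\rho(\zeta,\zeta_J),\qquad\text{so}\qquad\sum_{b(\zeta)=0}\big(1-\rho(\zeta,\zeta_J)^2\big)\le2\log\frac1{r_0}.$$
For $\zeta\in Q_I$ we have $1-\rho(\zeta,\zeta_J)^2\asymp\delta(\zeta)/\delta(\zeta_I)$. Summing (11) over the zeros in $Q_I$, and then over $\mathcal F$, we obtain
$$N_s(w)=\sum_{b(\zeta)=0}\delta(H(\zeta))^s\le C\sum_{I\in\mathcal F}\delta(z_I)^s .$$
For $I\in\mathcal F$ we have $\rho(\varphi(z_I),w)\le r_0$, so $|k_w(\varphi(z_I))|^2\asymp\delta(w)^{-s}$. Now (6) gives (9). This proves (a).

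### 5.2. Failure for $K>s$

Here and in Section 5.3, let
$$\Gamma(z)=\frac{1-z}{1+z},\qquad \Sigma(u)=u|u|^{K-1}.$$
The involution $\Gamma$ exchanges $\mathbb D$ and the right half-plane. Hence $h=\Gamma\circ\Sigma\circ\Gamma$ is a $K$-quasiconformal map of $\mathbb D$ onto itself. Its inverse $H$ satisfies $\delta(H(a))\asymp(1-a)^{1/K}$ for $0<a<1$.

Fix $\lambda\in(s/K,1)$. Put $n(a)=\lceil(1-a)^{-\lambda}\rceil$ and $B_a(\zeta)=\tau_a(\zeta)^{n(a)}$. Since $|1-B_a(\zeta)|\le2n(a)(1-a)/\delta(\zeta)$, we have, as $a\to1$,
$$B_a\to1\ \text{ locally uniformly},\qquad n(a)\,\delta(H(a))^s\to\infty. \tag{12}$$

For an analytic self-map $g$ of $\mathbb D$, let $\mathcal E(g)=\int\delta(g\circ h)^{-s}dA_\alpha$. If $\mathcal E(g)<\infty$, then $C_{g\circ h}$ is compact, by (B2) and dominated convergence.

Fix points $w_j\in\mathbb D$ with $|w_j|\to1$. We construct nonconstant analytic maps $g_j$ with $\|g_j\|_\infty<1$, closed disks $D_j\subset\mathbb D$, and numbers $\varepsilon_j>0$. Start with $g_0(\zeta)=\zeta/2$. At step $j\ge1$, consider
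$$g_{j,a}=\tau_{w_j}\circ\big(B_a\cdot(\tau_{w_j}\circ g_{j-1})\big).$$
These maps take values in a compact subset of $\mathbb D$ independent of $a$. They converge locally uniformly to $g_{j-1}$ as $a\to1$. The function $g_{j,a}-w_j$ is not identically zero, and it vanishes to order at least $n(a)$ at $a$.

By (12) and dominated convergence, we can choose $a_j$ so that $g_j=g_{j,a_j}$ satisfies:

1. $\mathcal E(g_j)\le\mathcal E(g_{j-1})+2^{-j}$;
2. $n(a_j)\,\delta(H(a_j))^s\ge2^s$;
3. $|g_j-g_{j-1}|\le2^{-j-1}\min(1,\varepsilon_1,\dots,\varepsilon_{j-1})$ on $\{|\zeta|\le1-1/j\}\cup D_1\cup\dots\cup D_{j-1}$.

Then choose a small disk $D_j$ centered at $a_j$ such that $\delta\circ H\ge\frac12\delta(H(a_j))$ on $D_j$ and $\varepsilon_j:=\min_{\partial D_j}|g_j-w_j|>0$.

By property 3, the $g_j$ converge locally uniformly to an analytic $g$ with $|g|\le1$ and $|g(0)|\le\frac12$. So $g(\mathbb D)\subset\mathbb D$. Also $|g-g_j|<\varepsilon_j$ on $D_j$. By Rouché's theorem, $g$ is nonconstant and takes the value $w_j$ at least $n(a_j)$ times in $D_j$.

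For $\varphi=g\circ h$, property 2 therefore gives $N_s(w_j)\ge1$. Property 1 and Fatou's lemma give $\mathcal E(g)<\infty$, so $C_\varphi$ is compact. This proves (b).

### 5.3. Failure of the condition on $m_\varphi$

Constants here may depend on all the fixed parameters. Let $d=1-1/K\in(0,1)$. Take a Cantor set $X\subset\mathbb T$ carrying a probability measure $\nu$ with $\nu(D(\xi,r))\asymp r^d$ for $\xi\in X$ and $0<r\le2$. Choose $\beta$ with
$$\frac{s-d}{Ks}<\beta<\frac1K,$$
and put $\gamma=d+\beta<1$. Define
$$P(z)=\int(1-\bar\xi z)^{-\gamma}\,d\nu(\xi),\qquad Z=\Sigma\circ P,\qquad\varphi=\Gamma\circ Z .$$

The integrand lies in the sector $|\arg u|\le\gamma\pi/2$, and hence so do $P$ and $Z$. Thus $\varphi$ is a $K$-quasiregular self-map of $\mathbb D$. Summation over dyadic annuli about $z$ gives
$$|P(z)|\asymp\int|\xi-z|^{-\gamma}d\nu(\xi)\asymp\operatorname{dist}(z,X)^{-\beta}.$$
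Since $1+\varphi=2/(1+Z)$ and $1-|\varphi|^2=4\operatorname{Re}Z/|1+Z|^2$, it follows that
$$\delta(\varphi(z))\asymp|1+\varphi(z)|\asymp\operatorname{dist}(z,X)^{K\beta}.$$
In particular, $m_\varphi(z)\le C\delta(z)^{1-K\beta}\to0$.

Let $X_\varepsilon=\{z\in\mathbb D:\operatorname{dist}(z,X)<\varepsilon\}$. It contains at least $c\varepsilon^{-d}$ disjoint sets $\mathbb D\cap D(\xi,\varepsilon)$ with $\xi\in X$, so $A_\alpha(X_\varepsilon)\ge c\varepsilon^{s-d}$. For $w=-1+\varepsilon^{K\beta}$ we have $|k_w\circ\varphi|^2\ge c\varepsilon^{-K\beta s}$ on $X_\varepsilon$. Hence
$$\|C_\varphi k_w\|^2\ge c\,\varepsilon^{s-d-K\beta s}\to\infty\qquad(\varepsilon\to0).$$
This proves (c). ∎

## 6. Hardy spaces and the twisted Bergman projection

Suppose $\varphi$ takes no value more than $n$ times. Then $M^s\le\sup R_s\le nM^s$, so by Theorem 1, $C_\varphi$ is bounded on $A^p_\alpha$ if and only if $M<\infty$. The same criterion holds for the Hardy space $H^p$. As in [AG], we measure $G=f\circ\varphi$ by $\|G\|_{H^p}^p=\sup_{r<1}\int_0^{2\pi}|G(re^{i\theta})|^pd\theta$.

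**Proposition 8.** *Let $\varphi:\mathbb D\to\mathbb D$ be $K$-quasiregular and take no value more than $n$ times. The norm of $C_\varphi$ on $H^p$ satisfies*
$$\frac{M}{CK}\le\|C_\varphi\|^p\le CKnM,\qquad C=C(p).$$

*Proof.* By Carleson's embedding theorem [G], $\|C_\varphi\|^p$ is comparable to the supremum of $\operatorname{length}(Y)/t$, where
$$Y=\{\theta\in[0,2\pi):\varphi(re^{i\theta})\in D(\xi,t)\},\qquad r<1,\ \xi\in\mathbb T,\ t>0 .$$
So we may take $p=2$. Lemma 4 gives $|G(z)|^2\le CK\delta(z)^{-1}\|G\|_{H^2}^2$. Testing on the normalized Szegő kernel at $\varphi(z)$ gives the lower bound.

For the upper bound we may assume $2Mt<\frac12$, since otherwise $\operatorname{length}(Y)\le8\pi Mt$. Let $u$ be a $(1/t)$-Lipschitz function equal to $1$ on $D(\xi,t)$ and to $0$ off $D(\xi,2t)$, and put $v=u\circ\varphi$. The area formula gives $\int|\nabla v|^2dA\le4\pi Kn$. Also $v=0$ where $\delta\ge2Mt$. For a.e. $\theta\in Y$, Cauchy–Schwarz along the radius gives
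$$1\le4Mt\int_{1-2Mt}^1|\nabla v(xe^{i\theta})|^2\,x\,dx .$$
Hence $\operatorname{length}(Y)\le16\pi KnMt$. ∎

Finally, consider
$$P_\varphi f(z)=\int_{\mathbb D}\frac{f(w)\,dA(w)}{(1-\varphi(z)\overline{\varphi(w)})^{2}}.$$
In [FGW, Theorem 4] this operator is shown to be of weak type $(1,1)$ when $\varphi$ is a quasiconformal homeomorphism that is bi-Lipschitz on $\mathbb T$.

**Corollary 9.** *For quasiregular $\varphi:\mathbb D\to\mathbb D$ the following are equivalent:*

- (i) *$R_2$ is bounded;*
- (ii) *$P_\varphi$ is of weak type $(1,1)$;*
- (iii) *$P_\varphi$ is bounded on $L^q(dA)$ for some, or all, $1<q<\infty$.*

*Proof.* Let $\sigma=A\circ\varphi^{-1}$. By Theorem 1 and (B3), (i) is equivalent to $\sigma(\Delta(u,\frac12))\le C\delta(u)^2$ for all $u\in\mathbb D$.

Assume (i). The operator $P^+$ with kernel $|1-z\bar u|^{-2}$ is of weak type $(1,1)$ (the case $\varphi(z)=z$ of [FGW, §3]) and is bounded on $L^q$ for $1<q<\infty$ [Z]. Put
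$$\tilde f(u)=\delta(u)^{-2}\int_{\varphi^{-1}(\Delta(u,1/2))}|f|\,dA .$$
Hölder's inequality, Tonelli's theorem and (B1) give $\|\tilde f\|_{L^q}\le C\|f\|_{L^q}$ for $1\le q<\infty$, and $|P_\varphi f|\le C(P^+\tilde f)\circ\varphi$. By (B1), $P^+\tilde f$ varies by a bounded factor on each $\Delta(u,\frac12)$. Hence
$$\sigma\{P^+\tilde f>t\}\le C\,|\{P^+\tilde f>t/C\}|,$$
which gives (ii) and (iii).

Conversely, suppose $P_\varphi$ is of weak type $(q,q)$ for some $1\le q<\infty$. For a small absolute $r$, we have $\operatorname{Re}(1-a\bar b)^{-2}\ge c\delta(u)^{-2}$ whenever $a,b\in\Delta(u,r)$. With $E=\varphi^{-1}(\Delta(u,r))$, this gives $|P_\varphi\mathbf 1_E|\ge c|E|\delta(u)^{-2}$ on $E$. The weak type bound forces $|E|\le C\delta(u)^2$. Covering $\Delta(u,\frac12)$ by boundedly many disks of $\rho$-radius $r$ gives (i). ∎
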